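\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Strategyproof location and holonomy\\ on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study rules that select a point of a complete Riemannian manifold from the points
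reported by finitely many agents, in such a way that no agent can bring the outcome closer by lying.
If the dimension is at least two and no open subset is a Riemannian product,
we prove that every surjective rule of this kind is a dictatorship.
This covers hyperbolic spaces and all manifolds of negative or of positive curvature.
No continuity, anonymity or efficiency is assumed.
We also determine the surjective rules on products of such manifolds,
and show that a single curved region already forces a local dictator.
\end{abstract}

\section{Introduction}

This article concerns the problem of deciding which metric spaces admit
a truthful and non-dictatorial way of averaging points.
Each of $n \ge 2$ agents has an ideal point in a metric space $(M,d)$.
A \emph{rule} $f:M^n \lra M$ is \emph{strategyproof} if
\[ d\big( x_i,f(x) \big) \le d\big( x_i,f(x'_i,x_{-i}) \big) \]
for all $x \in M^n$, all $i$ and all $x'_i \in M$,
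where $(x'_i,x_{-i})$ is the profile $x$ with $x_i$ replaced by $x'_i$.
It is a \emph{dictatorship} if there is $i$ with $f(x)=x_i$ for all $x$.
For unrestricted preferences over at least three alternatives, the Gibbard--Satterthwaite theorem
\cite{Gi,Sa} leaves no surjective strategyproof rules other than dictatorships.
Preferences given by a distance are the classical way around this obstruction.

How far this way leads depends on the geometry.
The median is strategyproof on the line \cite{Mou} and on trees,
while a cycle in a graph gives one agent dictatorial power over that cycle \cite{SV}.
In Euclidean spaces the coordinatewise median is strategyproof;
see \cite{KR,PSS} for characterizations in the plane
and \cite{Ji} for recent rigidity results in higher dimensions.
Hyperbolic space resembles Euclidean space at small scales and a tree at large scales,
so one might expect it to carry a strategyproof median too.
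We show that it carries nothing but dictatorships.

Call a Riemannian manifold \emph{nowhere a product} if its dimension is at least two
and no nonempty open subset is isometric to a Riemannian product
of two manifolds of positive dimension.
Manifolds of negative or of positive sectional curvature have this property,
because a product contains planes of zero curvature.
Our main result (Theorem~\ref{th:main}) states that,
if $M_1,\ldots,M_m$ are complete, connected and nowhere a product,
then the surjective strategyproof rules on $M=M_1 \times \cdots \times M_m$ are exactly the maps
\[ f(x_1,\ldots,x_n)=\big( x_{i_1}^1,\ldots,x_{i_m}^m \big), \]
where $x^k$ denotes the component in $M_k$ and $i_1,\ldots,i_m$ are fixed agents.
In particular, a complete, simply connected, real-analytic manifold of dimension at least two
admits a non-dictatorial surjective strategyproof rule
if and only if it is a Riemannian product (Corollary~\ref{cr:anal}).

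There is also a local statement, analogous to the theorem on cycles in \cite{SV}.
If an open subset $\Sigma$ of a complete manifold is nowhere a product,
then one fixed agent obtains every point of $\Sigma$ that this agent reports
(Theorem~\ref{th:local}).
It follows that the best approximation ratio of a strategyproof rule
for the sum of distances is exactly $n-1$ (Corollary~\ref{cr:ratio}).
For comparison, this ratio is $1$ on trees and less than $1.55$ in every Euclidean space \cite{GJ}.

The proofs rest on the fact that a strategyproof rule is a nearest point projection in each variable.
To a rule for two agents we attach two fields of convex cones in the tangent bundle.
Although the rule is not assumed to be even measurable,
these fields turn out to be dual to each other and \emph{parallel} on a dense open set
(Theorem~\ref{th:par}).
The holonomy group then leaves very few possibilities.

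The closest earlier results concern round spheres.
Chatterjee, Peters and Storcken \cite{CPS} obtained dictatorship there
from Pareto optimality and strengthened forms of strategyproofness.
Chen and Wang \cite{CW} recently obtained it from strategyproofness and unanimity alone,
in a model on boundaries of strictly convex bodies that includes round spheres.
Their argument uses Minkowski sums in the ambient vector space.
For dictatorship under group strategyproofness in strictly convex normed spaces, see \cite{TYZ}.
To our knowledge, the question had not been answered for general Riemannian manifolds,
or even for the hyperbolic plane.
We borrow two standard devices from social choice theory:
option sets (see \cite{BP}) and the reduction to two agents (see \cite{ACS}).
We do not classify the rules on manifolds with a Euclidean factor,
where other examples exist (Example~\ref{ex:sharp}).

After the preliminaries in Section~\ref{sc:pre},
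the cone fields are constructed in Section~\ref{sc:cone}
and shown to be parallel in Section~\ref{sc:par}.
Section~\ref{sc:dict} contains the dictatorship theorems,
and Section~\ref{sc:app} their consequences for approximation.

\section{Preliminaries}\label{sc:pre}

Throughout, $M$ is a complete, connected, smooth Riemannian manifold without boundary.

\subsection{Strategyproof rules}

Geodesics in $M$ do not branch.
Hence, if $x' \neq x$ lies on a minimal geodesic from $x$ to $p$,
the equality case of the triangle inequality gives
\begin{equation}\label{eq:nb}
d(x',q) \le d(x',p) \ \text{ and }\ d(x,q) \ge d(x,p) \quad \Longrightarrow \quad q=p.
\end{equation}
We record the usual elementary consequences of strategyproofness.

\begin{lemma}[Option sets]\label{lm:opt}
Let $f:M^n \lra M$ be strategyproof.
\begin{enumerate}[{\rm (i)}]
\item
The \emph{option set} $O=\{ f(x'_i,x_{-i}) \,|\, x'_i \in M \}$ is closed
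and equals $\{ p \,|\, f(p,x_{-i})=p \}$.
The point $f(x)$ is a nearest point to $x_i$ in $O$.
\item
If $x'_i$ lies on a minimal geodesic from $x_i$ to $f(x)$, then $f(x'_i,x_{-i})=f(x)$.
In particular, a surjective $f$ satisfies $f(z,\ldots,z)=z$ for all $z$.
\item
If the agents are divided into blocks and the members of each block are given a common report,
then the resulting rule for the blocks is strategyproof.
\end{enumerate}
\end{lemma}

\begin{proof}
The last sentence of (i) is the definition of strategyproofness.
Applied to $x_i=p$ in the closure of $O$, it gives $f(p,x_{-i})=p$, and (i) follows.
For (ii), apply \eqref{eq:nb} with $p=f(x)$ and $q=f(x'_i,x_{-i})$.
For (iii), change the reports in a block from the true point $z$ to $z'$ one at a time.
No step decreases the distance from $z$ to the outcome.
\end{proof}

\subsection{Local geometry and convex cones}

We write $\log_z$ for the local inverse of $\exp_z$.
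When we work in an open set $\Omega$, a ball, a vector or a geodesic is called \emph{small}
if its size is below a positive bound that is uniform over base points in a compact subset of $\Omega$.
The bound is chosen so that all points involved lie in a strongly convex ball contained in $\Omega$,
on which $d^2$ is smooth and strictly convex in each variable.
The gradient of $d^2(q,\cdot)/2$ at $z$ is then $-\log_z q$.

Let $x=\exp_y(ha)$ and $p=\exp_y(hb)$, with $a,b$ bounded and $y$ in a compact set.
In normal coordinates at $y$, rescaled by $h^{-1}$,
the metric is Euclidean up to $O(h^2)$ in every $C^k$-norm.
Therefore
\begin{equation}\label{eq:taylor}
\nabla_b \frac{d^2(x,p)}{2h^2} =b-a+O(h^2), \qquad
\frac{\tau \log_x p}{h} =b-a+O(h^2),
\end{equation}
where $\tau$ is the parallel transport from $x$ to $y$ along the minimal geodesic.

The next lemma is a form of Bony's invariance principle \cite{Bo}.

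\begin{lemma}[Invariance]\label{lm:inv}
Let $O \subset M$ be closed, and let $\pi(x)$ be a nearest point to $x$ in $O$ for each $x \in M$.
Let $X$ be a smooth vector field on a small open ball $B$, and suppose that
$\la X(\pi(x)),\log_{\pi(x)}x \ra \le 0$ whenever $x,\pi(x) \in B$.
Then an integral curve of $X$ in $B$ starting in $O$ stays in $O$ in forward time.
\end{lemma}

\begin{proof}
Let $c$ be an integral curve with $c(t_0) \in O$, and put $\phi(t)=d^2(c(t),O)/2$.
For $t$ near $t_0$, the point $p=\pi(c(t))$ is near $c(t_0)$,
and $d^2(c(\cdot),p)/2$ touches the locally Lipschitz function $\phi$ from above at $t$.
Thus, for almost all such $t$,
\[ \phi'(t)=-\la X(c(t)),\log_{c(t)}p \ra
 \le \la X(p),\log_p c(t) \ra +Ld^2(c(t),p) \le 2L\phi(t), \]
where $L$ is a local bound for $|\nabla X|$.
Gronwall's inequality finishes the proof.
\end{proof}

For a closed convex cone $C$ in a Euclidean space, $P_C$ denotes the nearest point projection and
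$C^*=\{ a \,|\, \la a,c \ra \ge 0 \text{ for all } c \in C \}$ the dual cone.
We have $C^{**}=C$ and Moreau's decomposition \cite{Mor}
\begin{equation}\label{eq:Moreau}
a=P_{-C}(a)+P_{C^*}(a).
\end{equation}
The function $|P_{-C}(a)|^2/2$ is half the squared distance to $C^*$,
and its gradient is the $1$-Lipschitz map $P_{-C}$.

We also use three classical facts.
\begin{enumerate}[(A)]
\item
If continuous maps $\Phi_s:\R^k \lra \R^k$, each defined at least on a fixed ball around $b_0$,
converge uniformly there to $b \mapsto b-b_0$ as $s \downarrow 0$,
then $\Phi_s$ has a zero $b_s$ for small $s$, with $b_s \to b_0$.
This follows from Brouwer's fixed point theorem.
\item
An upper semicontinuous map from a Baire space to the nonempty compact subsets of $\R^k$
is also lower semicontinuous at a dense set of points (Fort \cite{Fo}).
\item
If the holonomy group of a connected Riemannian manifold preserves a nonzero proper subspace,
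then the manifold is locally a Riemannian product.
It is globally a product if it is also complete and simply connected
(de Rham; see \cite[Chapter~IV, \S\S 5, 6]{KN}).
\end{enumerate}

\section{Cone fields of a rule for two agents}\label{sc:cone}

In this section and the next, $f:M \times M \lra M$ is strategyproof
and $\Omega \subset M$ is an open set such that $f(z,z)=z$ for all $z \in \Omega$.
The case $\Omega \neq M$ will be needed for Theorem~\ref{th:local}.
We denote the option sets by
\[ O_1(y):=\{ f(x,y) \,|\, x \in M \}, \qquad O_2(x):=\{ f(x,y) \,|\, y \in M \}. \]
Each statement below has a counterpart with the agents exchanged, which we use freely.
Since an agent may copy the other's report,
\begin{equation}\label{eq:near}
d\big( x,f(x,y) \big) \le d(x,y), \quad d\big( y,f(x,y) \big) \le d(x,y)
 \qquad \text{for } x,y \in \Omega.
\end{equation}

\begin{lemma}[Obtuse angles]\label{lm:angle}
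Suppose that $p=f(x,y) \in \Omega$, and let $u,v \in T_pM$ be initial velocities
of minimal geodesics from $p$ to $x$ and to $y$, respectively.
Then $\la u,v \ra \le 0$.
Moreover, for $y \in \Omega$, the intersection of $O_1(y)$ with a small ball around $y$
is star-shaped with respect to $y$.
\end{lemma}

\begin{proof}
For small $s,t>0$, Lemma~\ref{lm:opt}(ii) gives $f(\exp_p su,\exp_p tv)=p$.
By \eqref{eq:near}, $t^2|v|^2 \le d^2(\exp_p su,\exp_p tv)$.
Differentiating at $s=0$ yields $\la u,v \ra \le 0$.
For the second assertion, apply Lemma~\ref{lm:inv} with $\pi=f(\cdot,y)$ and $X(z)=\log_z y$.
\end{proof}

\begin{definition}[Cone fields]\label{df:cone}
For $z \in \Omega$ and a small ball $B$ around $z$, set
\begin{align*}
U_z &:=\{ u \in T_zM \,|\, \la u,\log_z q \ra \le 0 \text{ for all } q \in O_1(z) \cap B \}, \\
V_z &:=\{ v \in T_zM \,|\, \la v,\log_z q \ra \le 0 \text{ for all } q \in O_2(z) \cap B \}.
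\end{align*}
We write $U,V \subset T\Omega$ for the unions of these sets.
\end{definition}

These are closed convex cones, and they are independent of $B$ by Lemma~\ref{lm:angle}.
For example, if the first agent is a dictator, then $U_z=\{0\}$ and $V_z=T_zM$.
For $f(x,y)=\max\{x,y\}$ on $\R$, both cones are $(-\infty,0]$.

\begin{lemma}[Basic properties]\label{lm:cone}
\begin{enumerate}[{\rm (i)}]
\item
For $z \in \Omega$ and small $u \in T_zM$, we have
$u \in U_z$ if and only if $f(\exp_z u,z)=z$, that is, $z \in O_2(\exp_z u)$.
\item
The vectors in Lemma~{\rm \ref{lm:angle}} satisfy $u \in U_p$ and $v \in V_p$.
\item
If $\gamma:[0,l] \lra \Omega$ is a geodesic with $\dot{\gamma}(0) \in U$,
then $\dot{\gamma}(t) \in U_{\gamma(t)} \cap V^*_{\gamma(t)}$ for all $t \in (0,l]$.
\item
The set $U$ is closed in $T\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i)
Put $x=\exp_z u$.
If $f(x,z)=z$, then $z$ is nearest to $x$ on every small geodesic from $z$ to a point of $O_1(z)$,
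because such a geodesic lies in $O_1(z)$.
The first variation formula gives $u \in U_z$.
Conversely, suppose that $q=f(x,z) \neq z$.
Since $d(x,q) \le d(x,z)$, the strict convexity of $d^2(x,\cdot)$ yields $\la u,\log_z q \ra>0$.
Hence $u \notin U_z$.

(ii)
Lemma~\ref{lm:opt}(ii) gives $f(\exp_p su,p)=p=f(p,\exp_p sv)$ for small $s>0$. Now use (i).

(iii)
First let $\gamma$ be small.
By (i), $\gamma(0) \in O_2(\gamma(l))$, so the whole of $\gamma$ lies in $O_2(\gamma(l))$
by star-shapedness.
Using (i) again, we obtain $\dot{\gamma}(t) \in U$ for $t<l$.
Repeating this on overlapping small pieces, and extending $\gamma$ slightly,
proves $\dot{\gamma} \in U$ in general.
For $t>0$ and small $\ve>0$ we then have $\gamma(t-\ve) \in O_2(\gamma(t))$.
The definition of $V_{\gamma(t)}$ shows that $\dot{\gamma}(t) \in V^*_{\gamma(t)}$.

(iv)
Let $u_j \in U_{z_j}$ converge to $u \in T_zM$ with $z \in \Omega$.
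We may assume that $u$ is small and nonzero.
Put $x_j=\exp_{z_j}u_j$, $x'=\exp_z(u/2)$ and $q_j=f(x',z_j)$.
Since $f(x_j,z_j)=z_j$, strategyproofness gives
\[ d(x',q_j) \le d(x',z_j), \qquad d(x_j,q_j) \ge d(x_j,z_j). \]
By \eqref{eq:nb}, every limit point of the bounded sequence $(q_j)$ equals $z$.
As $q_j$ lies in the closed set $O_2(x')$, so does $z$.
Thus $u/2 \in U_z$ by (i).
\end{proof}

One inclusion between the cones and their duals holds at every point.

\begin{lemma}[Decomposition]\label{lm:dec}
Let $z \in \Omega$ and $a \in T_zM$.
There are $u \in U_z$ and $v \in V_z$ such that $a=u-v$, $\la u,v \ra \le 0$,
and $-v$ is a limit point of $h^{-1}\log_z f(\exp_z ha,z)$ as $h \downarrow 0$.
In particular, $V_z^* \subset U_z$.
\end{lemma}

\begin{proof}
Put $x_h=\exp_z ha$ and $p_h=f(x_h,z)$.
The vectors $h^{-1}\log_{p_h}x_h \in U$ and $h^{-1}\log_{p_h}z \in V$
are bounded by \eqref{eq:near} and have nonpositive inner product.
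Let $u,v$ be their limits along a suitable sequence $h \downarrow 0$.
They have the stated properties by \eqref{eq:taylor} and Lemma~\ref{lm:cone}(iv).
If $a \in V_z^*$, then $0 \le \la a,v \ra \le -|v|^2$, so that $a=u \in U_z$.
\end{proof}

\begin{lemma}[Monotonicity of option sets]\label{lm:mono}
Let $\gamma:[0,l] \lra \Omega$ be a small geodesic with $\dot{\gamma}(t) \in V^*_{\gamma(t)}$ for all $t$.
For any $x \in M$, if $\gamma(l) \in O_2(x)$, then $\gamma(0) \in O_2(x)$.
\end{lemma}

\begin{proof}
Put $\phi(t)=d^2(\gamma(t),O_2(x))/2$.
The nearest point $p=f(x,\gamma(t))$ is no farther from $\gamma(t)$ than $\gamma(l)$ is,
so the minimal geodesic from $p$ to $\gamma(t)$ lies in $\Omega$.
By Lemma~\ref{lm:cone}(ii), (iii), its final velocity $-\log_{\gamma(t)}p$ belongs to $V$.
As in the proof of Lemma~\ref{lm:inv}, we get
$\phi'(t)=\la -\log_{\gamma(t)}p,\dot{\gamma}(t) \ra \ge 0$ for almost all $t$.
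Hence $\phi(0) \le \phi(l)=0$.
\end{proof}

\section{Duality and parallelism}\label{sc:par}

The inclusion $V_z^* \subset U_z$ can be strict.
For the median of $x$, $y$ and $0$ on $\R$, we have $U_0=V_0=\R$.
We first show that such points are nowhere dense.

\begin{proposition}[Duality]\label{pr:dual}
There is a dense open set $\Omega_0 \subset \Omega$ on which $U_z=V_z^*$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lm:dec}, it suffices to find, inside any nonempty open subset of $\Omega$,
a nonempty open set on which
\begin{equation}\label{eq:acute}
\la u,v \ra \ge 0 \qquad \text{for all } u \in U_z,\ v \in V_z.
\end{equation}

\emph{Step 1: the linear parts.}
Consider the subspaces $E_z=V_z \cap (-V_z)$ and $F_z=U_z \cap (-U_z)$.
Since $U$ and $V$ are closed, their dimensions are upper semicontinuous in $z$.
Passing to a smaller open set, we may assume that both dimensions are constant.
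Then $E$ and $F$ are continuous distributions, again by closedness.

We claim that $U_z \perp E_z$.
Extend $e \in E_z$ to a continuous local section $X$ of $E$.
As $s \downarrow 0$, the maps
\[ T_zM \ni b \,\longmapsto\, s^{-1}\log_z \exp_q \big( sX(q) \big), \qquad q=\exp_z(sb), \]
converge locally uniformly to $b \mapsto b+e$.
By (A), there are $q_s \to z$ such that the geodesic with initial velocity $X(q_s) \in V$
reaches $z$ at time $s$.
Its final velocity lies in $U_z^*$ by Lemma~\ref{lm:cone}(iii), and tends to $e$.
Thus $E_z \subset U_z^*$, which proves the claim.
Similarly, $V_z \perp F_z$.
With $W_z=(E_z \oplus F_z)^{\perp}$, we obtain orthogonal decompositions
\[ U_z=F_z \oplus U'_z, \qquad V_z=E_z \oplus V'_z, \]
where the cones $U'_z=U_z \cap W_z$ and $V'_z=V_z \cap W_z$ contain no lines.

\emph{Step 2: positive vectors.}
Call $w \in W_z$ \emph{positive} if $\la w,b \ra>0$ for every unit vector $b \in U'_z \cup V'_z$.
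By closedness, every vector in $TM$ sufficiently near a positive vector
satisfies the same inequalities at its own base point.
In particular, the positive vectors form an open subset of the bundle $W$.

Apply (B), in a local orthonormal frame, to the intersection of $U_z$ with the closed unit ball.
We obtain a point $o$ of our open set at which $U$ is lower semicontinuous.
Given $u \in U_o$ and $v \in V_o$, put $\gamma(t)=\exp_o tv$
and choose $u_t \in U_{\gamma(t)}$ tending to $u$ as $t \downarrow 0$.
Lemma~\ref{lm:cone}(iii) gives $\la u_t,\dot{\gamma}(t) \ra \ge 0$, so \eqref{eq:acute} holds at $o$.
Hence $u+v=0$ with $u \in U'_o$ and $v \in V'_o$ forces $u=v=0$.
As these cones contain no lines,
the convex hull of the unit vectors in $U'_o \cup V'_o$ misses the origin.
The separation theorem provides a positive vector at $o$.
Shrinking the open set around $o$, we may assume that there is a positive vector at each of its points.

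\emph{Step 3: moving against a positive vector.}
Let $w \in W_z$ be positive, let $w_s \in E_z^{\perp}$ tend to $w$ as $s \downarrow 0$,
and put $p_s=\exp_z(-sw_s)$.
We claim that, for small $s$ and all $x \in M$,
\begin{equation}\label{eq:past}
z \in O_2(x) \quad \Longrightarrow \quad p_s \in O_2(x).
\end{equation}

We first show that $p_s \in O_2(z)$.
Otherwise $r_s:=f(z,p_s) \neq p_s$ along a sequence $s \downarrow 0$, and $r_s \to z$ by \eqref{eq:near}.
Since $r_s \in O_2(z)$ and $E_z \subset V_z$, the definition of $V_z$ gives $\log_z r_s \perp E_z$.
Thus both $r_s$ and $p_s$ lie on the local submanifold $\exp_z(E_z^{\perp})$.
Let $c_s$ be the unit speed minimal geodesic from $r_s$ to $p_s$.
Its initial velocity belongs to $V$.
Along a subsequence, its velocities therefore converge
to a unit vector $\hat{v} \in V_z \cap E_z^{\perp}=V'_z$, and $\la w,\hat{v} \ra>0$.
On the other hand, the convex function $d^2(z,c_s(\cdot))$
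has nonnegative derivative at $r_s$ by Lemma~\ref{lm:angle}, and hence also at $p_s$.
This says that $\la \log_{p_s}z,\dot{c}_s \ra \le 0$ at $p_s$.
Since $s^{-1}\log_{p_s}z \to w$, we get $\la w,\hat{v} \ra \le 0$, a contradiction.

Now consider the geodesic from $p_s$ to $z$, parametrized on $[0,s]$.
By Lemma~\ref{lm:cone}(i), (iii), its velocity lies in $U$, so it is orthogonal to $E$.
For small $s$ this velocity is everywhere close to $w$, so it has nonnegative inner product with $V'$.
Thus it lies in $V^*$, and Lemma~\ref{lm:mono} gives \eqref{eq:past}.

\emph{Step 4: proof of \eqref{eq:acute}.}
It is enough to treat small $u \in U'_z$ and $v \in V'_z$.
Take a positive $w \in W_z$. After shortening $v$, we may assume that $w+v$ is positive as well.
Put $x=\exp_z u$ and $y=\exp_z v$, so that $z \in O_2(x) \cap O_1(y)$.

By Step 3 with the agents exchanged, $q_s:=\exp_z(-s(w+v))$ lies in $O_1(y)$ for small $s$.
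Hence $v_s:=\log_{q_s}y$ belongs to $V$, and $v_s \to v$.
Choose linear maps $\iota_s:E_z \lra E_{q_s}$ converging to the identity.
The maps
\[ E_z \ni e \,\longmapsto\, s^{-1}P_{E_z} \log_z \exp_{q_s}\big( s(v_s+\iota_s e) \big) \]
converge locally uniformly to $e \mapsto P_{E_z}(e-w)=e$.
By (A), there are $e_s \in E_{q_s}$ with $e_s \to 0$ such that
\[ p_s:=\exp_{q_s}\big( s(v_s+e_s) \big) =\exp_z(-sw_s),
 \qquad w_s \in E_z^{\perp},\quad w_s \to w. \]
Step 3 gives $p_s \in O_2(x)$, so $\log_{p_s}x \in U_{p_s}$. These vectors tend to $u$.
The geodesic with initial velocity $v_s+e_s \in V$ arrives at $p_s$ with a velocity in $U^*_{p_s}$,
and these velocities tend to $v$.
In the limit, $\la u,v \ra \ge 0$.
\end{proof}

On $\Omega_0$, the option sets can be described exactly.

\begin{lemma}[Conical option sets]\label{lm:conic}
For $y \in \Omega_0$ and a small ball $B \subset \Omega_0$ around $y$, we have
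\[ O_1(y) \cap B=\{ q \in B \,|\, \log_y q \in -V_y \}. \]
\end{lemma}

\begin{proof}
If $x$ and $p=f(x,y)$ lie in $B$, then $\la \log_p x,\log_p y \ra$
is nonpositive by Lemma~\ref{lm:angle} and nonnegative by duality, so it vanishes.
Lemma~\ref{lm:inv} therefore applies to both fields $X(z)=\pm\log_z y$.
It follows that $O_1(y) \cap B=\{ q \in B \,|\, \log_y q \in C \}$ for a closed cone $C$.
The definition of $U_y$ gives $C \subset -U_y^*=-V_y$.
Conversely, write $a \in -V_y$ as $a=u-v$ according to Lemma~\ref{lm:dec}.
Then $-v \in C$ and $|u|^2=\la a,u \ra+\la v,u \ra \le 0$.
Hence $a=-v \in C$.
\end{proof}

We now compute the outcome in two ways, once as a projection for each agent.
The two answers agree only if the cones do not turn.

\begin{theorem}[Parallel cones]\label{th:par}
On the dense open set $\Omega_0$, the cone fields $V$ and $U=V^*$
are invariant under parallel transport along all piecewise smooth curves.
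\end{theorem}

\begin{proof}
Put $\Pi_z=P_{-V_z}$.
All error terms below are uniform over compact subsets of $\Omega_0$.

Let $\gamma$ be a unit speed geodesic in $\Omega_0$. For small $h>0$, put
\[ y=\gamma(0),\quad x=\gamma(h),\quad a=\dot{\gamma}(0),\quad a'=\dot{\gamma}(h), \]
and write $p=f(x,y)=\exp_y(hb)$, where $|b| \le 1$ by \eqref{eq:near}.
By Lemma~\ref{lm:conic}, $b$ is a local minimizer of $d^2(x,\exp_y(h\,\cdot))$ on the convex cone $-V_y$.
The first formula in \eqref{eq:taylor} gives a vector $\eta=O(h^2)$
with $\la b-a-\eta,c-b \ra \ge 0$ for all $c \in -V_y$.
This characterizes the projection, so
\[ b=\Pi_y(a+\eta)=\Pi_y(a)+O(h^2). \]
The same argument for the second agent, combined with \eqref{eq:Moreau}, gives
\[ h^{-1}\log_x p=P_{-U_x}(-a')+O(h^2)=\Pi_x(a')-a'+O(h^2). \]
Inserting both expressions in the second formula of \eqref{eq:taylor}, we find
$\tau\Pi_x(a')=\Pi_y(a)+O(h^2)$.
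Subdividing $\gamma$ into arbitrarily short pieces, we conclude that
\begin{equation}\label{eq:geod}
\Pi_{\gamma(t)}\big( \dot{\gamma}(t) \big) \text{ is parallel along every geodesic $\gamma$ in $\Omega_0$}.
\end{equation}
By positive homogeneity, this holds for geodesics of any speed.

It remains to transport vectors that are not tangent to the curve.
Put $D_z=|\Pi_z|^2/2$, a function on $T_zM$ with gradient $\Pi_z$.
Let $c$ be a smooth unit speed curve in $\Omega_0$ and $a(t)$ a parallel unit vector field along it.
For small $h>0$, set
\[ z=c(t),\quad z'=c(t+h),\quad a=a(t),\quad \rho=h^{1/3},\quad y=\exp_z(-\rho a). \]
Identify the tangent spaces near $y$ with $T_yM$ by parallel transport along the geodesics from $y$.
Then $z=\exp_y(\rho a)$ and $z'=\exp_y(\rho b)$ with $|b-a|=O(h/\rho)$.
By \eqref{eq:geod},
\[ \Pi_z(a)=\Pi_y(a), \qquad \Pi_{z'}(b)=\Pi_y(b). \]
Thus $D_z(a)=D_y(a)$, and the function $D_{z'}-D_y$ vanishes at $b$ together with its gradient.
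That gradient is $2$-Lipschitz, so $|D_{z'}(a)-D_z(a)| \le |b-a|^2$.

The connection form of our trivialization vanishes at $y$,
and is $O(\rho)$ on the ball of radius $2\rho$.
Hence $a(t+h)=a+O(\rho h)$, and
\[ D_{c(t+h)}\big( a(t+h) \big)-D_{c(t)}\big( a(t) \big)
 =O\bigg( \frac{h^2}{\rho^2}+\rho h \bigg) =O(h^{4/3}). \]
Therefore $D_{c(t)}(a(t))$ is constant.
Since $U_z$ is the zero set of $D_z$, the field $U$ is parallel, and so is $V=U^*$.
\end{proof}

\section{Dictatorship theorems}\label{sc:dict}

For a Riemannian product $M_1 \times \cdots \times M_m$ and $I \subset \{1,\ldots,m\}$,
let $T_I$ be the distribution tangent to the factors indexed by $I$.
Completeness is not needed in the next lemma.

\begin{lemma}[Holonomy]\label{lm:hol}
Suppose that each $M_k$ is nowhere a product, and let $B_k \subset M_k$ be open balls.
Every parallel field $C$ of closed convex cones on $B_1 \times \cdots \times B_m$
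equals $T_I$ for some $I$.
\end{lemma}

\begin{proof}
Fix a point $z$ of this product,
and let $H_k$ be the closure of the holonomy group of $B_k$ at $z^k$.
This compact group acts irreducibly by (C).
As $\dim M_k \ge 2$, it fixes no nonzero vector,
so every orbit has mean zero for the Haar measure.

The cone $C_z$ is invariant under $H_1 \times \cdots \times H_m$.
Averaging $v \in C_z$ over the groups $H_l$ with $l \neq k$
shows that its $k$-th component $v^k$ lies in $C_z$.
Hence $C_z$ is the sum of the cones $C^k=C_z \cap T_{z^k}M_k$.
Suppose that $0 \neq v \in C^k$, and let $b$ lie in the dual cone of $C^k$ in $T_{z^k}M_k$.
The nonnegative function $g \mapsto \la b,gv \ra$ on $H_k$ has mean zero, so it vanishes.
The orbit of $v$ spans $T_{z^k}M_k$, and thus $b=0$.
Therefore each $C^k$ is $\{0\}$ or $T_{z^k}M_k$.
\end{proof}

We need one global observation.
Let $f$ be a surjective strategyproof rule for two agents, so that we may take $\Omega=M$.
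Lemma~\ref{lm:cone}(ii), (iii) show that
\begin{equation}\label{eq:arrive}
\begin{array}{l}
\text{a minimal geodesic from $f(x,y)$ to $x$ has final velocity in $U_x$,} \\
\text{a minimal geodesic from $f(x,y)$ to $y$ has final velocity in $V_y$.}
\end{array}
\end{equation}

\begin{theorem}[Classification]\label{th:main}
Let $M=M_1 \times \cdots \times M_m$, where each $M_k$ is a complete, connected
Riemannian manifold that is nowhere a product.
A surjective rule $f:M^n \lra M$ is strategyproof if and only if
there are agents $i_1,\ldots,i_m$ such that
\[ f(x)=\big( x_{i_1}^1,\ldots,x_{i_m}^m \big) \qquad \text{for all } x \in M^n. \]
In particular, for $m=1$, every surjective strategyproof rule is a dictatorship.
\end{theorem}

\begin{proof}
These rules are strategyproof because $d^2$ is the sum of the squared distances in the factors.
We prove the converse, beginning with $n=2$.

By Theorem~\ref{th:par} and Lemma~\ref{lm:hol},
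we have $V_z=T_{I(z)}$ and $U_z=T_{I(z)^c}$ on a dense open set $\Omega_0$,
with $I(z)$ locally constant.
For $x,y \in \Omega_0$, \eqref{eq:arrive} gives
\begin{equation}\label{eq:comp}
f(x,y)^k=x^k \ \text{ for } k \in I(x), \qquad f(x,y)^k=y^k \ \text{ for } k \notin I(y).
\end{equation}
If $k \in I(x) \setminus I(y)$, then $x^k=y^k$, and the same holds for all points near $x$.
This is impossible, so $I(z)$ is a constant set $I$.
By closedness, $T_I \subset V$ and $T_{I^c} \subset U$ everywhere.
Every vector of $T_I$ is the final velocity of a geodesic tangent to $T_I$,
so Lemma~\ref{lm:cone}(iii) gives $U \perp T_I$.
Similarly, $V \perp T_{I^c}$.
Hence $V=T_I$ and $U=T_{I^c}$ on all of $M$, and \eqref{eq:comp} holds for all $x,y$.

Now let $n$ be arbitrary.
Say that a set $S$ of agents \emph{wins} the factor $k$
if $f(x)^k=z^k$ whenever all members of $S$ report the same point $z$.
The empty set wins no factor.
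By Lemma~\ref{lm:opt}(ii), the agents outside $S$ can be moved to the outcome without changing it.
It therefore suffices to test profiles in which these agents also have a common report.
By Lemma~\ref{lm:opt}(iii) and the case $n=2$, exactly one of $S$ and its complement wins $k$.

Let $S$ be a minimal set winning $k$. We must show that it is a singleton.
Otherwise, split $S$ into nonempty sets $A$ and $B$, and let $C$ be the complement of $S$.
Neither $A$ nor $B$ wins $k$, so both $B \cup C$ and $A \cup C$ do.
Fix $c \in M$ and consider the slice
\[ M'=\{ z \in M \,|\, z^l=c^l \text{ for every factor $l$ won by $C$} \}. \]
It is isometric to the product of the factors won by $S$, which include $M_k$.
For $x,y \in M'$, let $g(x,y)$ be the outcome when $A,B,C$ report $x,y,c$, respectively.
Then $g$ takes values in $M'$, is strategyproof, and satisfies $g(z,z)=z$.
By the case $n=2$, either $g(x,y)^k=x^k$ for all $x,y$, or $g(x,y)^k=y^k$ for all $x,y$.
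Both contradict $g(x,c)^k=g(c,y)^k=c^k$.
\end{proof}

\begin{corollary}[Analytic manifolds]\label{cr:anal}
Let $M$ be a complete, simply connected, real-analytic Riemannian manifold with $\dim M \ge 2$,
and let $n \ge 2$.
There is a surjective strategyproof rule $M^n \lra M$ other than a dictatorship
if and only if $M$ is a Riemannian product of manifolds of positive dimension.
If the de Rham decomposition of $M$ has no Euclidean factor,
then Theorem~{\rm \ref{th:main}} describes all surjective strategyproof rules.
\end{corollary}

\begin{proof}
For a real-analytic metric, the local holonomy group at each point
equals the restricted holonomy group \cite[Chapter~II, \S 10]{KN}.
Hence every non-Euclidean de Rham factor of $M$ is nowhere a product, and Theorem~\ref{th:main} applies.
If $M$ is a product, assigning two factors to two different agents gives a non-dictatorial rule.
\end{proof}

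This includes all simply connected symmetric spaces without Euclidean factor.
The next theorem makes no global assumption beyond completeness.
It applies as soon as $\dim M \ge 2$ and all sectional curvatures at one point are nonzero.

\begin{theorem}[Local dictator]\label{th:local}
Suppose that a nonempty open set $\Sigma \subset M$ is nowhere a product.
For every surjective strategyproof rule $f:M^n \lra M$, there is an agent $i$ such that
$f(x)=x_i$ whenever $x_i \in \Sigma$, wherever the other reports lie.
\end{theorem}

\begin{proof}
First let $n=2$.
By Theorem~\ref{th:par} and Lemma~\ref{lm:hol},
at each point of a dense subset of $\Sigma$,
one of $U_z,V_z$ is $\{0\}$ and the other is $T_zM$.
By \eqref{eq:arrive}, $U_x=\{0\}$ implies $f(x,\cdot) \equiv x$,
and $V_y=\{0\}$ implies $f(\cdot,y) \equiv y$.
These cannot both hold with $x \neq y$, so only one of the two types occurs.
Say that $V_z=T_zM$ on a dense subset of $\Sigma$.
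By closedness this holds on $\Sigma$, and Lemma~\ref{lm:cone}(iii) gives $U_z=\{0\}$ there.
Thus $f(x,y)=x$ for all $x \in \Sigma$ and $y \in M$.

For general $n$, say that $S$ \emph{wins} if the outcome is $z$
whenever all members of $S$ report the same $z \in \Sigma$.
As in the previous proof, exactly one of $S$ and its complement wins.
Suppose that a minimal winning set splits into nonempty sets $A$ and $B$, with complement $C$.
Fix $c \in \Sigma$, and let $g(x,y)$ be the outcome when $A,B,C$ report $x,y,c$.
Then $g:M \times M \lra M$ is strategyproof and $g(z,z)=z$ on $\Sigma$.
Thus Sections~\ref{sc:cone} and \ref{sc:par} apply to $g$ with $\Omega=\Sigma$.

Since $B \cup C$ and $A \cup C$ win, we have $g(x,c)=g(c,y)=c$ for all $x,y$.
By Lemma~\ref{lm:cone}(i), both cones of $g$ at $c$ equal $T_cM$.
Following the geodesics from $c$ and using Lemma~\ref{lm:cone}(iii),
we see that both cones are nonzero at every point near $c$.
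This contradicts Theorem~\ref{th:par} and Lemma~\ref{lm:hol}.
\end{proof}

The following examples show what happens without the hypotheses of Theorem~\ref{th:main}.

\begin{example}\label{ex:sharp}
\begin{enumerate}[(a)]
\item
Irreducibility of the global holonomy group does not suffice.
Give $\R^2$ the metric $ds^2+\varphi(s)^2 d\theta^2$,
where $\varphi \ge 1$ is smooth, convex, nonconstant and equal to $1$ on $[0,\infty)$.
This surface is complete, nonpositively curved and not flat. Put
\[ f\big( (s,\theta),(t,\omega) \big)=\big( \min\{ s,\max\{t,0\} \},\theta \big). \]
The first agent obtains a nearest point of the region $\{ s \le \max\{t,0\} \}$.
The second has influence only when $s>0$, and then chooses from $[0,s] \times \{\theta\}$.
For $t \ge 0$ the choice is optimal because distances in the half-plane $\{s \ge 0\}$ are Euclidean.
For $t<0$ it is optimal because $(s,\theta) \mapsto (\min\{s,0\},\theta)$ is $1$-Lipschitz.
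Thus $f$ is surjective, strategyproof and not a dictatorship.

\item
A Euclidean factor can interact with a curved one.
Let $M=\R \times N$, with $N$ a hyperbolic space.
Define $f((s,a),(t,b))$ as the nearest point to $(s,a)$ in the convex set
$\{ (r,q) \,|\, r \ge t+d(q,b) \}$.
The minimization reduces to the flat strip over the geodesic from $a$ to $b$.
Put $\ell=d(a,b)$.
If $|s-t| \ge \ell$, the outcome is the higher report.
Otherwise it has height $(s+t+\ell)/2$
and lies over the point of that geodesic at distance $(\ell+s-t)/2$ from $b$.
This description is symmetric in the two agents, so $f$ is strategyproof for both.
\end{enumerate}
\end{example}

\section{Approximation of medians and barycenters}\label{sc:app}

For $q \in \{1,2\}$, the \emph{$q$-ratio} of a rule $f$ is the least $\alpha \in [1,\infty]$ such that
\[ \sum_{i=1}^n d^q\big( x_i,f(x) \big) \le \alpha \min_{z \in M} \sum_{i=1}^n d^q(x_i,z)
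 \qquad \text{for all } x \in M^n. \]
The minimizers on the right are the geometric medians for $q=1$ and the barycenters for $q=2$.

\begin{corollary}[Optimal ratios]\label{cr:ratio}
Let $M$ be as in Theorem~{\rm \ref{th:main}} or Theorem~{\rm \ref{th:local}}.
Among strategyproof rules $M^n \lra M$,
the least $1$-ratio is $n-1$ and the least $2$-ratio is $n$.
\end{corollary}

\begin{proof}
A rule of finite ratio is surjective.
By either theorem, there are an agent $i$ and points $z \neq z'$ such that
the outcome is $z$ when $i$ reports $z$ and everyone else reports $z'$.
(In Theorem~\ref{th:main}, let $z$ and $z'$ differ in one factor only.)
Put $\ell=d(z,z')$.
The costs for $q=1,2$ are $(n-1)\ell$ and $(n-1)\ell^2$,
while the minima are $\ell$ and $(n-1)\ell^2/n$.
This gives the lower bounds.

The dictatorship of agent $i$ attains them.
Indeed, for any $p \in M$ and $r_j=d(x_j,p)$, sum over $j \neq i$ the inequalities
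\[ d(x_i,x_j) \le r_i+r_j, \qquad d^2(x_i,x_j) \le \frac{n}{n-1}r_i^2+nr_j^2. \qedhere \]
\end{proof}

\begin{remark}[Randomization]\label{rm:rand}
These bounds depend on the rule being deterministic.
Feldman and Wilf \cite{FW} considered, on the line and on trees, the lottery that selects
the barycenter $b(x)$ with probability $1/2$ and each report with probability $1/(2n)$.
Their argument for truthfulness works in every complete $\CAT(0)$-space.
The Wasserstein contraction property of barycenters \cite[Theorem~6.3]{St} gives
\[ d\big( b(x),b(x'_i,x_{-i}) \big) \le \frac{d(x_i,x'_i)}{n}. \]
Thus a false report gains at most $d(x_i,x'_i)/(2n)$ in expected distance through the barycenter,
and loses exactly this amount through the agent's own report being drawn.
Since $n^{-1}\sum_{i,j}d^2(x_i,x_j) \le 4\sum_i d^2(x_i,b(x))$,
the expected $2$-ratio is at most $5/2$.
In hyperbolic space, randomization therefore reduces the optimal ratio from $n$ to a constant.
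\end{remark}

\begin{remark}[Open questions]
\begin{enumerate}[(a)]
\item
Theorem~\ref{th:par} holds on every complete manifold,
but it does not describe the rule across the complement of $\Omega_0$.
A classification on all complete manifolds would have to include
both constructions in Example~\ref{ex:sharp}.
The space of positive definite matrices, which has a one-dimensional Euclidean factor,
is a natural first case.
\item
Which geodesically complete $\CAT(0)$-spaces admit non-dictatorial surjective strategyproof rules?
Trees and products do.
Our proof uses the absence of branching and the smoothness of the exponential map,
and does not cover irreducible Euclidean buildings of higher rank.
\end{enumerate}
\end{remark}

\end{document}
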